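\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\fn}[1]{\operatorname{#1}}

\title{Rationality Problems for Tori Split by\\ Dihedral and Metacyclic Extensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\renewcommand{\thefootnote}{}
\footnotetext{\textit{2020 Mathematics Subject Classification.} 14E08, 20C10, 20G15, 16H10.}
\footnotetext{\textit{Keywords and phrases.} Voskresenskii's conjecture, algebraic torus, stable rationality, hereditary order.}}

\begin{abstract}
Let $K/k$ be a Galois extension with group $G$, and let $T$ be a stably rational $k$-torus split by $K$. Voskresenskii conjectured that $T$ is rational. We prove this, in every dimension and characteristic, when (i) $G$ is the dihedral group $D_n$ with $n=p^aq^b$ and $4\nmid n$; (ii) $G$ has order $p^aq^b$, cyclic Sylow subgroups and no dicyclic quotient; or (iii) $G$ is a Frobenius group $C_n\rtimes C_m$ with $n=p^aq^b$ and $m$ a prime power. We also prove it for every group with cyclic Sylow subgroups when $\dim T\le 7$. It follows that, for an odd prime $p$, all the tori split by a $D_{p^a}$-extension are rational if and only if $\Q(\zeta_{p^a}+\zeta_{p^a}^{-1})$ has class number one.
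\end{abstract}

\section{Introduction}

Let $k$ be an infinite field and $K/k$ a finite Galois extension with group $G$. (The assumption on $k$ is automatic unless $G$ is cyclic.) A $k$-torus $T$ split by $K$ is determined by its character lattice $M$, and there is a criterion on $M$ for $T$ to be stably rational (Theorem \ref{t2.2}). Voskresenskii conjectured that every stably rational torus is rational \cite{Vo}; see \cite[Remark 2.10]{FHY} for a recent statement of the problem.

The conjecture is true in dimension $\le 3$ \cite{Vo,Ku2}, and in dimension $4$ with ten possible exceptions \cite{Lem}. We study it with the group fixed and the dimension arbitrary.

\begin{defn} \label{d1.1}
We say that \emph{Voskresenskii's conjecture holds for $G$} if, for every Galois extension $K/k$ with group $G$, every stably rational $k$-torus split by $K$ is rational over $k$.
\end{defn}

\begin{defn} \label{d1.2}
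Let $E_1,\ldots,E_r$ be \'etale $k$-algebras of distinct prime degrees, and let $Y_1,\ldots,Y_r$ be the corresponding Galois sets. Write $I_Y$ for the kernel of the augmentation $\Z[Y]\to\Z$. We denote by $T(E_1,\ldots,E_r)$ the torus with character lattice $I_{Y_1}\otimes\cdots\otimes I_{Y_r}$. For $r=0$ it is $\Gm$, and for $r=1$ it is an open subset of a projective space.
\end{defn}

The case $r=2$ was settled by Klyachko. Florence and van Garrel \cite{FG} gave another proof.

\begin{theorem}[Klyachko \cite{Kl}] \label{t1.3}
If $r\le 2$, then $T(E_1,\ldots,E_r)$ is rational over $k$.
\end{theorem}

Chistov \cite{Ch} showed that a torus with cyclic splitting field is birational to a product of tori whose character lattices are modules over the rings $\Z[\zeta_d]$, and that it is stably rational exactly when these modules are free. With Theorem \ref{t1.3}, this proves the conjecture for cyclic groups of order $p^aq^b$. The conjecture for $C_2\times C_2$ follows from \cite{Ku1}. For dihedral and metacyclic groups, stable rationality has been studied closely \cite{EM2,HKY,Ka}, but we have found no non-abelian group in the literature for which the conjecture was known to hold. Our main results are the following.

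\begin{theorem} \label{t1.4}
Let $p,q$ be primes and $a,b\ge 0$. Voskresenskii's conjecture holds for each of the following groups.
\begin{enumerate}
\item[{\rm (1)}] The dihedral group $D_n$, where $n=p^aq^b$ and $4\nmid n$.
\item[{\rm (2)}] A group of order $p^aq^b$ with cyclic Sylow subgroups and no dicyclic quotient.
\item[{\rm (3)}] A Frobenius group $C_n\rtimes C_m$, where $n=p^aq^b$ and $m$ is a prime power.
\end{enumerate}
\end{theorem}

\begin{theorem} \label{t1.5}
Suppose that the Sylow subgroups of $\fn{Gal}(K/k)$ are cyclic. Then every stably rational $k$-torus of dimension $\le 7$ split by $K$ is rational.
\end{theorem}

\begin{theorem} \label{t1.6}
Suppose that $\fn{Gal}(K/k)$ is any Frobenius group $C_n\rtimes C_m$, for instance $D_n$ with $n\ge 3$ odd. Then every stably rational $k$-torus split by $K$ is birational to a product of Weil restrictions $R_{k'/k}T(E_1,\ldots,E_r)$, where $k\subset k'\subset K$ and the degrees of the $E_i$ over $k'$ are distinct primes dividing $nm$.
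\end{theorem}

The condition on dicyclic quotients in Theorem \ref{t1.4}(2) is automatic if $4\nmid |G|$. Without it we still prove that $T\times T$ is rational (Theorem \ref{t5.1}). We do not decide the conjecture in general. In particular, our method says nothing about $T(E_1,\ldots,E_r)$ for $r\ge 3$. The smallest such torus has dimension $8$, which explains the bound in Theorem \ref{t1.5}.

The plan of the proof is Chistov's. First we replace $T$, without adding variables, by a product of isotypic tori (Theorem \ref{t4.2}). For non-abelian $G$, the rings $\Z[\zeta_d]$ give way to hereditary orders which need not be maximal, and stable rationality no longer forces the isotypic lattices to be free. Instead it yields an identity $X\oplus Q\simeq Q'$, where $X$ is the isotypic lattice and $Q,Q'$ are sums of explicit lattices. We show that $Q$ is a direct summand of $Q'$ and can be cancelled (Theorem \ref{t4.4}).

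Section 2 collects the facts on $G$-lattices that we need. The explicit lattices are constructed in Section 3. Section 4 contains the decomposition and the cancellation, and the theorems above are proved in Section 5.

\bigskip
Terminology and notations. $C_n$ is cyclic of order $n$, and $D_n$ is dihedral of order $2n$. A \emph{Z-group} is a finite group whose Sylow subgroups are cyclic. By a dicyclic group we mean
\[
Q_{4n}=\langle\sigma,\tau:\sigma^n=\tau^4=1,\ \tau\sigma\tau^{-1}=\sigma^{-1}\rangle,\qquad n\ge 3 \text{ odd}.
\]
The group $C_n\rtimes C_m$ is Frobenius if no non-trivial element of $C_m$ centralizes a non-trivial element of $C_n$; then $\gcd\{n,m\}=1$. We write $\zeta_d$ for a complex primitive $d$-th root of unity, $\Phi_d$ for its minimal polynomial, and $\varphi$ for Euler's function. Finally, $M_\Q=M\otimes\Q$, $M_{(p)}=M\otimes\Z_{(p)}$, and $M^{(r)}$ is the direct sum of $r$ copies of $M$.

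\section{Preliminaries of $G$-lattices}

A $G$-lattice is a $\Z[G]$-module which is free of finite rank over $\Z$. It is \emph{permutation} if $G$ permutes a basis, and \emph{invertible} if it is a direct summand of a permutation lattice. We call $M$ \emph{quasi-permutation} if there is an exact sequence $0\to M\to P_1\to P_2\to 0$ with $P_1,P_2$ permutation. If $V$ is a simple $\Q[G]$-module, we call $M$ \emph{$V$-isotypic} if $M_\Q$ is a sum of copies of $V$.

\begin{defn} \label{d2.1}
Let $G=\fn{Gal}(K/k)$. Let $K(M)$ be the field of fractions of the group algebra $K[M]$, with $G$ acting on both $K$ and $M$. Then $K(M)^G$ is the function field of the torus $T_M$ with character lattice $M$. We write $M\approx M'$ if there is a $G$-equivariant $K$-isomorphism $K(M)\simeq K(M')$. This relation is compatible with direct sums, and it implies that $T_M$ and $T_{M'}$ are birational over $k$.
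\end{defn}

\begin{theorem}[{Endo and Miyata, Voskresenskii; see \cite{EM1}, \cite[Theorem 1.7]{Len}}] \label{t2.2}
The torus $T_M$ is stably rational if and only if $M$ is quasi-permutation.
\end{theorem}

\begin{theorem}[{Endo and Miyata \cite[Theorem 1.5]{EM2}}] \label{t2.3}
{\rm (1)} Let $G$ be a Z-group and $E$ a $G$-lattice with $H^1(S,E)=0$ for all subgroups $S$. Then $E$ is invertible.

{\rm (2)} If $G$ is not a Z-group, then the dual of the augmentation ideal $I_G$ is not a direct summand of a quasi-permutation lattice.
\end{theorem}

The next lemma is a variant of \cite[Proposition 1.5]{Len}.

\begin{lemma} \label{l2.4}
Let $0\to M_1\to M\to M_2\to 0$ and $0\to M_1\oplus M_1'\to P\to E\to 0$ be exact sequences of $G$-lattices with $E$ invertible. If the map $M_1\to P$ extends to a $G$-morphism $M\to P$, then $M\approx M_1\oplus M_2$.
\end{lemma}

\begin{proof}
Put $K_1=K(M_1)$. By Shapiro's Lemma and Hilbert's Theorem 90, $\fn{Ext}^1_G(E,K_1^\times)=0$. Extend the inclusion $M_1\to K_1^\times$ trivially to $M_1'$, and then extend it to $P$. Composing with $M\to P$, we get a $G$-morphism $s:M\to K_1^\times$ which is the inclusion on $M_1$.

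The $G$-morphism $y:M\to K(M)^\times$, $y(x)=x/s(x)$, factors through $M_2$. If $x_1,\ldots,x_t\in M$ lift a basis of $M_2$, then $y(x_1),\ldots,y(x_t)$ are algebraically independent generators of $K(M)$ over $K_1$. Hence $K(M)\simeq K_1(M_2)=K(M_1\oplus M_2)$ equivariantly.
\end{proof}

\begin{lemma} \label{l2.5}
Let $N$ be a normal subgroup of $G$, and let $M_N$ denote the module of $N$-coinvariants. If $M$ is quasi-permutation, then $M_N/\mathrm{torsion}$ is a quasi-permutation $G/N$-lattice.
\end{lemma}

\begin{proof}
From $0\to M\to P_1\to P_2\to 0$ we obtain the exact sequence
\[
H_1(N,P_2)\to M_N\to (P_1)_N\to (P_2)_N\to 0.
\]
The first group is finite, and the last two modules are permutation $G/N$-lattices. So the kernel of the middle map is the torsion subgroup of $M_N$.
\end{proof}

\begin{theorem}[cf.\ Kunyavskii \cite{Ku1}] \label{t2.6}
Voskresenskii's conjecture holds for $G=C_2\times C_2$.
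\end{theorem}

\begin{proof}
Let $T_M$ be stably rational, and let $M_1\subset M$ be the kernel of $\sum_{g\in G}g$. The action on $M/M_1$ is trivial, so Lemma \ref{l2.4} with $P=M$ gives $M\approx M_1\oplus\Z^{(r)}$.

An indecomposable $G$-lattice killed by $\sum_{g\in G}g$ has rank $\le 2$, or is $I_G$ or the dual of $I_G$ (see \cite[page 538]{Ku1}, \cite[page 57]{Vo}). The dual of $I_G$ is not a summand of $M_1$, by Theorems \ref{t2.2} and \ref{t2.3}(2). The other lattices define rational tori.
\end{proof}

\section{Some lattices over crossed products}

For a cyclic group $S$, put $\Psi_S=\prod_p(1-s_p)\in\Z[S]$, where $p$ runs over the primes dividing $|S|$ and $s_p\in S$ has order $p$. The ideal $\Psi_S\Z[S]$ does not depend on the choice of the $s_p$.

\begin{lemma} \label{l3.1}
Let $S=\langle s\rangle$ be cyclic of order $d$.

{\rm (1)} $\Psi_S\Z[S]\simeq\Z[\zeta_d]$, with $s$ acting as $\zeta_d$, and $\Z[S]/\Psi_S\Z[S]$ is an invertible lattice.

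{\rm (2)} If $P$ is a permutation $S$-lattice, then $\Psi_SP=\{x\in P:\Phi_d(s)x=0\}$.
\end{lemma}

\begin{proof}
Let $S_p$ be the Sylow subgroups of $S$. Then $\Psi_S\Z[S]=\bigotimes_p(1-s_p)\Z[S_p]$ is a direct summand of $\Z[S]$ as an abelian group. A character of $S$ is non-zero on $\Psi_S$ exactly when it is faithful. Hence $\Psi_S\Z[S]$ is the kernel of $\Phi_d(s)$. Being a cyclic module, it is isomorphic to $\Z[\zeta_d]$.

Let $E$ be the quotient lattice. For $1\ne S'\subset S$ we have
\[
H^1(S',E)\simeq H^2(S',\Z[\zeta_d])\simeq\widehat H^0(S',\Z[\zeta_d])=0.
\]
Thus (1) follows from Theorem \ref{t2.3}(1). We have proved (2) for $P=\Z[S]$. For $P=\Z[S/S']$ with $S'\ne 1$, both sides of (2) vanish.
\end{proof}

Every Z-group is a semidirect product of two cyclic groups of coprime orders \cite[Theorem 9.4.3]{Ha}. We treat one more family along with these.

\begin{defn} \label{d3.2}
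For the rest of this section, $G=A\rtimes B$, where $A$ is cyclic of order $n$, $|B|=m$ and $\gcd\{n,m\}=1$. We assume that either $B$ is cyclic, or $G=D_{2n}$ with $n\ge 3$ odd and $B\simeq C_2\times C_2$.

Let $Z$ be the centralizer of $A$ in $B$. Then $C=A\times Z$ is a cyclic normal subgroup of $G$, and $\Gamma=G/C$ acts faithfully on $A$. Write $C=\langle g\rangle$ and $c=|C|$. The ideal of $\Z[C]$ generated by $\Phi_c(g)$ is stable under conjugation, and we define
\[
\Lambda=\Z[G]/\Phi_c(g)\Z[G].
\]
This is a crossed product of $O=\Z[\zeta_c]$ by $\Gamma$. Thus $\Lambda_\Q$ is a central simple algebra of degree $|\Gamma|$ over $F=\Q(\zeta_c)^\Gamma$. Let $R$ be the ring of integers of $F$. A \emph{$\Lambda$-lattice} is a $G$-lattice killed by $\Phi_c(g)$.
\end{defn}

Part (2) of the next lemma is the classical fact that a tamely ramified crossed product is hereditary \cite{Wi}.

\begin{lemma} \label{l3.3}
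{\rm (1)} A faithful simple $\Q[G]$-module is killed by $\Phi_c(g)$. Hence it is the unique simple $\Lambda_\Q$-module.

{\rm (2)} Every $\Lambda$-lattice is projective over $\Lambda$.

{\rm (3)} There is an exact sequence of $G$-lattices $0\to\Lambda\to\Z[G]\to E\to 0$ with $E$ invertible.
\end{lemma}

\begin{proof}
(1) A non-trivial subgroup of $C$ is normal in $G$, so it has no non-zero fixed vector in a faithful simple module. Therefore all eigenvalues of $g$ have order $c$.

(2) If a prime $p$ divides $|\Gamma|$, then $p\nmid n$. Since $\Gamma$ acts faithfully on $\Q(\zeta_n)$, the primes above $p$ are unramified in $\Q(\zeta_c)/F$. So this extension is tamely ramified, and some $\theta\in O$ has trace $1$ in $F$.

Let $X$ be a $\Lambda$-lattice and $\pi:\Lambda^{(r)}\to X$ a surjection. Since $O$ is a Dedekind ring, $\pi$ has an $O$-linear section $s$. The map $\sum_{u\in G/C}u\theta su^{-1}$ is then a $G$-equivariant section.

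(3) Induce the sequence $0\to\Psi_C\Z[C]\to\Z[C]\to\Z[C]/\Psi_C\Z[C]\to 0$ from $C$ to $G$, and use Lemma \ref{l3.1}(1).
\end{proof}

\begin{defn} \label{d3.4}
Put $L=\Psi_A\Z[G/B]$. This is a $G$-lattice, isomorphic to $\Z[\zeta_n]$ as an $A$-module. For a complex character $\chi$ of $B$ of order $e$, let $\Z[\chi]$ be $\Z[\zeta_e]$, with $A$ acting trivially and $B$ acting through $\chi$. Define
\[
L(\chi)=L\otimes_\Z\Z[\chi].
\]
It has rank $\varphi(ne)$, and its isomorphism class depends only on $\fn{Ker}\chi$. It is a $\Lambda$-lattice exactly when $\chi$ is faithful on $Z$.
\end{defn}

\begin{lemma} \label{l3.5}
The torus with character lattice $L(\chi)$ is $R_{k'/k}T(E_1,\ldots,E_r)$, where $k\subset k'\subset K$ and the degrees of the $E_i$ are the primes dividing $ne$. It is rational if $ne$ has at most two prime factors.
\end{lemma}

\begin{proof}
For $p\mid n$, let $X_p=G/A_{p'}B$, where $A_{p'}$ is the $p'$-part of $A$. For $p\mid e$, let $X_p$ be the largest $p$-quotient of $B/\fn{Ker}\chi$. As $G$-sets,
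\[
G/B=\prod_{p\mid n}X_p,\qquad B/\fn{Ker}\chi=\prod_{p\mid e}X_p.
\]
The Sylow $p$-subgroup of $A$, respectively of $B/\fn{Ker}\chi$, acts simply transitively on $X_p$. Let $\overline X_p$ be the $G$-set of orbits of its subgroup of order $p$. By the definition of $\Psi$ and Lemma \ref{l3.1}(1),
\[
L(\chi)\simeq\bigotimes_{p\mid ne}\fn{Ker}\bigl(\Z[X_p]\to\Z[\overline X_p]\bigr)
=\bigoplus_{(x_p)\in\prod\overline X_p}\ \bigotimes_{p\mid ne}I_{Y(x_p)},
\]
where $Y(x_p)\subset X_p$ is the fibre over $x_p$, a set of $p$ elements.

The group $G$ permutes the summands transitively. Hence $L(\chi)$ is induced from one summand, regarded as a lattice over its stabilizer $H$. Take $k'=K^H$. The last assertion follows from Theorem \ref{t1.3}, since a Weil restriction of a rational variety is rational.
\end{proof}

\begin{lemma} \label{l3.6}
If $P$ is a permutation $G$-lattice, then $\Psi_CP$ is a direct sum of lattices $L(\chi)$ with $\chi$ faithful on $Z$.
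\end{lemma}

\begin{proof}
By Lemma \ref{l3.1}(2), $\Psi_CP$ is a $\Lambda$-lattice. We may assume $P=\Z[G/H]$. The normal subgroup $H\cap C$ acts trivially on $P$, so $\Psi_CP=0$ unless $H\cap C=1$. If $H\cap C=1$, then $|H|$ divides $m$, and by Hall's theorem we may assume $H\subset B$.

Now $G/H\simeq G/B\times B/H$. The group $Z$ acts trivially on the first factor, and $A$ acts trivially on the second. Thus
\[
\Psi_CP\simeq L\otimes W,\qquad W=\Psi_Z\Z[B/H].
\]
The lattice $W$ has a filtration with quotients of the form $\Z[\chi]$. For $B\simeq C_2\times C_2$ this is true of every lattice. For $B$ cyclic it holds because the cyclic module $W$ is isomorphic to $\Z[t]/(h)$, where $h$ is a product of distinct cyclotomic polynomials.

So $\Psi_CP$ has a filtration whose quotients are $\Lambda$-lattices of the form $L(\chi)$. It splits by Lemma \ref{l3.3}(2).
\end{proof}

\begin{lemma} \label{l3.7}
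Suppose that $B$ is cyclic, $G=A\rtimes B$ is Frobenius, and $n$ has at least two prime factors. Then $L(\chi)\simeq L^{(\varphi(e))}$ for every character $\chi$ of order $e$.
\end{lemma}

\begin{proof}
Here $Z=1$, $O=\Z[\zeta_n]$ and $\Gamma=B=\langle\tau\rangle$. A $\Lambda$-lattice is an $O$-lattice with a semilinear action of $B$.

Write $\zeta=\zeta_n$. If $1\ne\beta\in B$, then $\beta(\zeta)/\zeta$ is a primitive $n$-th root of unity. As $n$ is not a prime power, $\beta(\zeta)-\zeta$ is a unit. Hence $O/R$ is an unramified Galois extension, and every $\Lambda$-lattice $X$ satisfies $X=O\otimes_RX^B$ by Galois descent.

Put $W=\Z[\chi]$. The projective $R$-module $(O\otimes W)^B$ has determinant $(O\otimes\det W)^B$. If $B$ acts trivially on $\det W$, this determinant is $R$. Otherwise $m$ is even and $\tau$ acts on $\det W$ by $-1$. In that case the unit
\[
\delta=\prod_{0\le i<j<m}\bigl(\tau^i(\zeta)-\tau^j(\zeta)\bigr)
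\]
satisfies $\tau(\delta)=-\delta$, so the determinant is again free. By Steinitz's theorem $(O\otimes W)^B$ is free. Thus $O\otimes W\simeq O^{(\varphi(e))}$ as $\Lambda$-lattices, and $L(\chi)=L\otimes_O(O\otimes W)\simeq L^{(\varphi(e))}$.
\end{proof}

\section{The isotypic lattices}

In Lemma \ref{l4.1} and Theorem \ref{t4.2}, $G$ is a group as in Definition \ref{d3.2}. If $G$ is a Z-group, we call every simple $\Q[G]$-module \emph{relevant}. If $G=D_{2n}$, we call a simple module relevant when $A$ acts non-trivially on it.

\begin{lemma} \label{l4.1}
Let $M$ be a $G$-lattice. Among the relevant constituents of $M_\Q$, let $V$ be one whose kernel $N\subset G$ has the least order. Let $M_1$ be the intersection of $M$ with the $V$-isotypic component of $M_\Q$. Then every $G$-morphism $M_1\to\Z[G/N]$ extends to $M$.
\end{lemma}

\begin{proof}
Step 1. Surjectivity of $\fn{Hom}_G(M,\Z[G/N])\to\fn{Hom}_G(M_1,\Z[G/N])$ may be checked after localizing at each prime $p$. Fix $p$. It suffices to find a $G$-equivariant projection of $M_{(p)}$ onto a submodule $M'$ which contains $(M_1)_{(p)}$ and on which $N$ acts trivially. Indeed, $M'/(M_1)_{(p)}$ is then torsion-free, and on $\Z_{(p)}[G/N]$-modules the functors $\fn{Hom}_G(-,\Z_{(p)}[G/N])$ and $\fn{Hom}_{\Z_{(p)}}(-,\Z_{(p)})$ are isomorphic.

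Let $D$ be a normal subgroup of $G$ of order prime to $p$, to be chosen below. Let $f\in\Z_{(p)}[D]$ be the sum of the primitive central idempotents of $\Q[D]$ which do not kill $V$. By Clifford's theorem they form one $G$-orbit. So $f$ is central in $\Z_{(p)}[G]$ and is the identity on $M_1$.

Let $V'$ be a constituent of $fM_\Q$, with kernel $N'$. The same simple $\Q[D]$-modules occur in $V$ and in $V'$, and hence
\begin{equation} \label{e1}
N'\cap D=N\cap D.
\end{equation}
We will show that $N$ acts on $fM_\Q$ through a group of order prime to $p$. The required projection is then $f$ followed by averaging over that group.

\medskip
Step 2. Let $G$ be a Z-group, and take for $D$ the largest normal subgroup of order prime to $p$. By \eqref{e1} we may divide by $N\cap D$ and assume $N\cap D=N'\cap D=1$.

The Z-group $G/D$ has a cyclic normal subgroup $P$ which is its own centralizer, namely the subgroup $C$ of Definition \ref{d3.2}. By the choice of $D$, it is a $p$-group. Since Sylow subgroups are abelian, it is the Sylow $p$-subgroup. An element $x$ outside $P$ induces a non-trivial automorphism of $P$ of order prime to $p$, so $[P,x]=P$. Therefore a normal subgroup of $G/D$ either contains $P$ or is contained in $P$.

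The groups $N$ and $N'$ embed in $G/D$. So their Sylow $p$-subgroups $N_p$ and $N'_p$ are characteristic in them, and are normal in $G$. Both lie in a cyclic Sylow subgroup of $G$, and hence one contains the other. If $N'_p\subsetneq N_p$, then the image of $N'$ does not contain $P$. This gives $N'=N'_p\subsetneq N$, contrary to the choice of $V$. Thus $N_p\subset N'$ for every $V'$, and $N_p$ acts trivially on $fM_\Q$.

\medskip
Step 3. Let $G=D_{2n}$, and take for $D$ the $p'$-part of $C$. A normal subgroup containing a reflection contains $A$. So the kernels of the relevant modules lie in the cyclic group $C$.

If $V'$ is relevant, then \eqref{e1} and $|N'|\ge|N|$ give $N\subset N'$. If $V'$ is not relevant, then $A\subset N'$. In this case $p\ne 2$, since for $p=2$ we have $D=A\not\subset N$, contradicting \eqref{e1}. So the $p$-part of $N$ lies in $A$, and again $N\subset N'$. Thus $N$ acts trivially on $fM_\Q$.
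\end{proof}

\begin{theorem} \label{t4.2}
For every $G$-lattice $M$ we have
\[
M\approx M_0\oplus\bigoplus_VM_V,
\]
where $V$ runs over the relevant constituents of $M_\Q$, the lattice $M_V$ is $V$-isotypic, and $M_0$ has no relevant constituent. The two sides have isomorphic rational representations. If $G$ is a Z-group, then $M_0=0$.
\end{theorem}

\begin{proof}
If $M_\Q$ has a relevant constituent, take $V$, $N$ and $M_1$ as in Lemma \ref{l4.1}. The group $G/N$ is again as in Definition \ref{d3.2}; let $\Lambda$ be its crossed product. By Lemma \ref{l3.3}, $M_1$ is a direct summand of some $\Lambda^{(r)}$, and there is an exact sequence
\[
0\to\Lambda^{(r)}\to\Z[G/N]^{(r)}\to E^{(r)}\to 0
\]
with $E$ invertible. Lemmas \ref{l4.1} and \ref{l2.4} give $M\approx M_1\oplus M/M_1$. Put $M_V=M_1$ and apply induction to $M/M_1$.
\end{proof}

The following cancellation lemma goes back to Eichler and Jacobinski (cf.\ \cite{Ja}). We include the standard argument for the form that we need.

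\begin{lemma} \label{l4.3}
Let $X,X',Q$ be $\Lambda$-lattices with $X\oplus Q\simeq X'\oplus Q$. If $\fn{End}_G(X_\Q)$ is not a totally definite quaternion algebra, then $X\simeq X'$.
\end{lemma}

\begin{proof}
Assume $X\ne 0$, and identify $X_\Q$ with $X'_\Q$. The central simple $F$-algebras $\Sigma=\fn{End}_G(X_\Q)$ and $\Sigma'=\fn{End}_G(X_\Q\oplus Q_\Q)$ are Brauer equivalent. By the Krull--Schmidt theorem, $X$ and $X'$ have isomorphic completions at each prime $\mathfrak p$ of $R$. So $X'=\alpha X$ for a finite id\`ele $\alpha$ of $\Sigma$.

The hypothesis says that $\alpha\oplus 1=\beta u$, where $\beta\in\Sigma'^\times$ and $u$ stabilizes all the completions of $X\oplus Q$. Taking reduced norms,
\[
\fn{Nrd}(\alpha)\in\fn{Nrd}(\Sigma'^\times)\cdot\prod_{\mathfrak p}R_{\mathfrak p}^\times .
\]
By the Hasse--Schilling--Maass theorem \cite[Theorem 33.15]{Re}, $\fn{Nrd}(\Sigma'^\times)=\fn{Nrd}(\Sigma^\times)$. Since $\Lambda_{\mathfrak p}$ is hereditary, $X_{\mathfrak p}$ has a direct summand whose endomorphism ring is the maximal order of a central division algebra over $F_{\mathfrak p}$ \cite[Section 39]{Re}. Hence $\fn{Nrd}(\fn{Aut}X_{\mathfrak p})=R_{\mathfrak p}^\times$.

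We may multiply $\alpha$ on the left by an element of $\Sigma^\times$, and on the right by an element of $\prod_{\mathfrak p}\fn{Aut}X_{\mathfrak p}$. Thus we may assume $\fn{Nrd}(\alpha)=1$. Since $\Sigma$ is not a totally definite quaternion algebra, its norm one group is dense in the group of finite id\`eles of norm one (strong approximation, \cite[Theorem 7.12]{PR}). Therefore $\alpha X=\gamma X$ for some $\gamma\in\Sigma^\times$.
\end{proof}

\begin{theorem} \label{t4.4}
Let $G$ be a finite group, and let $V$ be a simple $\Q[G]$-module with kernel $N$. Let $X\oplus Y$ be a quasi-permutation $G$-lattice, where $X\ne 0$ is $V$-isotypic and $V$ does not occur in $Y_\Q$. Suppose that $G/N=A\rtimes B$ is as in Definition \ref{d3.2}, and use the notation of Section 3 for this quotient. Assume one of the following.
\begin{enumerate}
\item[{\rm (a)}] $n=1$ or $n$ is a prime power.
\item[{\rm (b)}] $B$ is cyclic, $A\rtimes B$ is Frobenius, and $n$ has at least two prime factors.
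\end{enumerate}
Then there are $\Lambda$-lattices $X'$ and $Q$ with $X\oplus Q\simeq X'\oplus Q$, where $X'$ is a direct sum of lattices $L(\chi)$ in case {\rm (a)}, and of copies of $L$ in case {\rm (b)}. Moreover $X\simeq X'$, except possibly when
\begin{equation} \label{e2}
B \text{ is cyclic},\quad n>1,\quad |Z|=2,\quad \Gamma\ne 1,\quad X_\Q\simeq V,\quad \fn{rank}X=2\varphi(n).
\end{equation}
\end{theorem}

\begin{proof}
Step 1. By Lemma \ref{l2.5} there is an exact sequence of $G/N$-lattices
\[
0\to X\oplus Y'\to P_1\to P_2\to 0,
\]
where $P_1,P_2$ are permutation and $V$ does not occur in $Y'_\Q$. Take the kernel of $\Phi_c(g)$ on each term. By Lemma \ref{l3.3}(1) the first kernel is $X$. By Lemma \ref{l3.1}(2) the other two are $\Psi_CP_1$ and $\Psi_CP_2$, so the map between them is onto. The sequence $0\to X\to\Psi_CP_1\to\Psi_CP_2\to 0$ splits by Lemma \ref{l3.3}(2). Now Lemma \ref{l3.6} gives
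\begin{equation} \label{e3}
X\oplus\bigoplus_\chi L(\chi)^{(b_\chi)}\simeq\bigoplus_\chi L(\chi)^{(a_\chi)},
\end{equation}
where the characters $\chi$ are faithful on $Z$ and have distinct kernels.

\medskip
Step 2. If $n=1$, then $Z=B$ and only one $\chi$ occurs in \eqref{e3}. In case (b), each $L(\chi)$ is a sum of copies of $L$ by Lemma \ref{l3.7}. In both cases the first assertion follows by comparing ranks.

Let $n>1$ be a power of a prime $p$, and take $A$-coinvariants in \eqref{e3}. We have $L_A\simeq\Z[\zeta_n]/(1-\zeta_n)=\F_p$, on which $B$ acts by some character $\varepsilon$. So $L(\chi)_A\simeq\varepsilon\otimes\Z[\chi]/p\Z[\chi]$. Since $p\nmid m$, the constituents of $\Z[\chi]/p\Z[\chi]$ over $\overline{\F}_p$ are characters of $B$ with kernel exactly $\fn{Ker}\chi$. Thus the non-zero $\F_p[B]$-modules $L(\chi)_A$ have no constituent in common, and \eqref{e3} forces $a_\chi\ge b_\chi$ for all $\chi$. Take
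\[
X'=\bigoplus_\chi L(\chi)^{(a_\chi-b_\chi)},\qquad Q=\bigoplus_\chi L(\chi)^{(b_\chi)}.
\]

\medskip
Step 3. By Lemma \ref{l4.3}, $X\simeq X'$ unless $\fn{End}_G(X_\Q)$ is a totally definite quaternion algebra. Suppose that it is. Then $X_\Q$ is simple, $F$ is totally real, and $\Lambda_\Q$ has index $2$. In particular $\Gamma\ne 1$ and $n>1$.

The central subgroup $Z$ embeds in $F^\times$, so $|Z|\le 2$. If $Z$ had a complement in $B$, the crossed product $\Lambda_\Q$ would be split. Hence $B$ is cyclic and $|Z|=2$. Finally, the dimension of the simple $\Lambda_\Q$-module over the maximal subfield $\Q(\zeta_c)$ equals the index. So $\fn{rank}X=2\varphi(c)=2\varphi(n)$.
\end{proof}

\section{Rationality problems}

Throughout this section $T=T_M$ is stably rational, and $G=\fn{Gal}(K/k)$ is as in Definition \ref{d3.2}. By Theorem \ref{t4.2}, $T$ is birational to
\[
T_{M_0}\times\prod_VT_{M_V}.
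\]
The lattice $M_0\oplus\bigoplus_VM_V$ is quasi-permutation by Theorem \ref{t2.2}. Write $G_V$ for the image of $G$ in $GL(V)$. Whenever $G_V$ satisfies (a) or (b), Theorem \ref{t4.4} applies to $X=M_V$.

\begin{theorem} \label{t5.1}
Let $G$ be a Z-group of order $p^aq^b$. Assume that no simple module $V$ with $G_V$ dicyclic has multiplicity exactly one in $M_\Q$. Then $T$ is rational. Without this assumption, $T\times T$ is rational.
\end{theorem}

\begin{proof}
Write $G_V=A\rtimes B$, taking $A=1$ if $G_V$ is cyclic. If $G_V$ is not cyclic, then $n=|A|$ and $m=|B|$ are prime powers. So (a) holds.

Suppose that \eqref{e2} holds. Then $m$ is a power of $2$, and a character of $B$ which is faithful on $Z$ has order $m$. As $X'_\Q$ is simple, $X'$ is a single lattice $L(\chi)$, of rank $\varphi(n)m/2$. Hence $m=4$. Thus $G_V=Q_{4n}$ and $V$ has multiplicity one, which is excluded.

Therefore each $M_V$ is a sum of lattices $L(\chi)$. The corresponding tori are rational by Lemma \ref{l3.5}, because $ne$ divides $p^aq^b$. For the last assertion, apply the first to $M\oplus M$.
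\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.6}]
An element $x\in G$ outside $C_n$ satisfies $[C_n,x]=C_n$. So a normal subgroup of $G$ contains $C_n$ or is contained in it. Hence $G_V$ is a quotient of $C_m$, or is a Frobenius group $C_d\rtimes C_m$ with $1<d\mid n$.

In the first case we take $A=1$, and in the second case $Z=1$. So (a) or (b) holds, and \eqref{e2} fails. The result follows from Theorem \ref{t4.4} and Lemma \ref{l3.5}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.4}]
Part (2) is contained in Theorem \ref{t5.1}.

For (3), we count the primes in the preceding proof. In case (a), the lattice $L(\chi)$ involves at most one prime dividing $n$, together with the prime dividing $m$. In case (b), $M_V$ is a sum of copies of $L$, which involves only $p$ and $q$. So every $T_{M_V}$ is rational by Lemma \ref{l3.5}.

It remains to prove (1). The group $D_1$ is covered by (2), the group $D_2$ by Theorem \ref{t2.6}, and $D_n$ with $n\ge 3$ odd by (3). So let $G=D_{2p^a}$ with $p$ odd and $a\ge 1$.

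For a relevant $V$, the group $G_V$ is $D_{p^i}$ or $D_{2p^i}$ with $i\ge 1$. It satisfies (a). Condition \eqref{e2} fails, because $Z=1$ in the first case and $B$ is not cyclic in the second. Hence $M_V$ is a sum of lattices $L(\chi)$ with $\chi$ of order $\le 2$, and $T_{M_V}$ is rational by Lemma \ref{l3.5}.

Finally, apply Lemma \ref{l2.5} to $M_0\oplus\bigoplus_VM_V$ and the normal subgroup $C_{p^a}$. The coinvariants of each $M_V$ are finite, so $M_0$ is a quasi-permutation lattice over $G/C_{p^a}\simeq C_2\times C_2$. Thus $T_{M_0}$ is rational by Theorems \ref{t2.2} and \ref{t2.6}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t1.5}]
Write $G_V=A\rtimes B$. If $n=|A|$ is even, then $B$ has odd order and centralizes the Sylow $2$-subgroup of $A$. Moving that subgroup into $B$, we may assume that $n$ is odd. Since $V$ is a vector space over $\Q(\zeta_c)$, we have $\varphi(n)\le 7$. So $n\in\{1,3,5,7,9\}$, and (a) holds.

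Suppose that \eqref{e2} holds. Then $2\varphi(n)\le 7$, so $n=3$, $|\Gamma|=2$ and $G_V=Q_{12}$. In this case $\Lambda=\Z[\zeta_3]\oplus\Z[\zeta_3]j$ with $j^2=-1$, and the reduced norm of $x+yj$ is $|x|^2+|y|^2$. Every element of $\Lambda_\Q$ is congruent modulo $\Lambda$ to one of reduced norm at most $\frac13+\frac13<1$. So $\Lambda$ is Euclidean, and its left ideals are principal. It follows that $X\simeq\Lambda\simeq X'$.

Thus in every case $M_V$ is a sum of lattices $L(\chi)$, each of rank $\varphi(ne)\le 7$. If $ne$ had three prime factors, we would have $\varphi(ne)\ge\varphi(30)=8$. Lemma \ref{l3.5} completes the proof.
\end{proof}

We close with an application to class numbers. Let $p$ be an odd prime, and let $h^+_{p^a}$ be the class number of $\Q(\zeta_{p^a}+\zeta_{p^a}^{-1})$. It is known that all the tori split by a given $D_{p^a}$-extension are stably rational if and only if $h^+_{p^a}=1$. This is \cite[Theorem 1.5]{HKY} for $a=1$ and \cite[Theorem 6.5]{Ka} in general. Theorem \ref{t1.4}(1) strengthens it as follows.

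\begin{coro} \label{c5.2}
Let $\fn{Gal}(K/k)=D_{p^a}$, where $p$ is an odd prime and $a\ge 1$. Then all the $k$-tori split by $K$ are rational if and only if $h^+_{p^a}=1$. In particular, every torus split by a Galois extension with group $D_3$, $D_5$, $D_7$ or $D_9$ is rational.
\end{coro}

\begin{thebibliography}{FHY}

\bibitem[Ch]{Ch} A. L. Chistov, \textit{Birational equivalence of tori with a cyclic splitting field}, Zap. Nauchn. Sem. LOMI 64 (1976), 153--158; J. Soviet Math. 17 (1981), 1819--1823.

\bibitem[EM1]{EM1} S. Endo and T. Miyata, \textit{Invariants of finite abelian groups}, J. Math. Soc. Japan 25 (1973), 7--26.

\bibitem[EM2]{EM2} S. Endo and T. Miyata, \textit{On a classification of the function fields of algebraic tori}, Nagoya Math. J. 56 (1975), 85--104.

\bibitem[FG]{FG} M. Florence and M. van Garrel, \textit{A constructive approach to a conjecture by Voskresenskii}, arXiv:1608.05942.

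\bibitem[FHY]{FHY} M. Florence, A. Hoshi and A. Yamasaki, \textit{Rationality problem for norm one tori of tensor products of \'etale algebras and Hasse norm principle}, arXiv:2605.17427.

\bibitem[Ha]{Ha} M. Hall, \textit{The theory of groups}, Macmillan, New York, 1959.

\bibitem[HKY]{HKY} A. Hoshi, M. Kang and A. Yamasaki, \textit{Class numbers and algebraic tori}, arXiv:1312.6738.

\bibitem[Ja]{Ja} H. Jacobinski, \textit{Genera and decompositions of lattices over orders}, Acta Math. 121 (1968), 1--29.

\bibitem[Ka]{Ka} M. Kang, \textit{Algebraic tori revisited}, arXiv:1406.0949.

\bibitem[Kl]{Kl} A. A. Klyachko, \textit{On the rationality of tori with cyclic splitting field} (Russian), in: Arithmetic and geometry of varieties, Kuibyshev, 1988, 73--78.

\bibitem[Ku1]{Ku1} B. E. Kunyavskii, \textit{On tori with a biquadratic splitting field}, Math. USSR Izv. 12 (1978), 536--542.

\bibitem[Ku2]{Ku2} B. E. Kunyavskii, \textit{Three-dimensional algebraic tori}, Selecta Math. Soviet. 9 (1990), 1--21.

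\bibitem[Lem]{Lem} N. Lemire, \textit{Four-dimensional algebraic tori}, arXiv:1511.00315.

\bibitem[Len]{Len} H. W. Lenstra, Jr., \textit{Rational functions invariant under a finite abelian group}, Invent. Math. 25 (1974), 299--325.

\bibitem[PR]{PR} V. Platonov and A. Rapinchuk, \textit{Algebraic groups and number theory}, Academic Press, Boston, 1994.

\bibitem[Re]{Re} I. Reiner, \textit{Maximal orders}, Academic Press, London, 1975.

\bibitem[Vo]{Vo} V. E. Voskresenskii, \textit{Algebraic groups and their birational invariants}, Transl. Math. Monogr. 179, Amer. Math. Soc., Providence, 1998.

\bibitem[Wi]{Wi} S. Williamson, \textit{Crossed products and hereditary orders}, Nagoya Math. J. 23 (1963), 103--120.

\end{thebibliography}

\end{document}
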